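# Goldman's theorem for twist classes of flat SL(2,K)-bundles

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and let $K$ be an infinite field of characteristic $\ne2$. By a *bundle* we mean a flat $SL(2,K)$-bundle. One can cut a bundle over $\Sigma$ along a simple loop and reglue it by an element of $SL(2,K)$ that commutes with the monodromy of the loop. This operation, the *twist*, generalizes the Fenchel–Nielsen deformation (cf. [Gold86], [DJ2, Section 5]). The classes of the equivalence relation generated by twists will be called *twist classes*. Over a field with no topology they play the role of connected components of the moduli space.

Goldman proved that the components of $\mathrm{Hom}(\pi_1\Sigma,PSL(2,\mathbf R))$ are the level sets of the Euler class ([Gold88]). Dymara and Januszkiewicz took this theorem as a model for general fields, and identified the invariant that should replace the Euler class. It is Nekovář's Witt class $w$, with values in the square $I^2(K)$ of the fundamental ideal of the Witt ring ([Ne], [DJ1]). They proved that $w$ is the universal twist-invariant characteristic class. They also showed that it takes every value of norm (anisotropic dimension) at most $4g-4$ ([DJ2]; see [DJ3] for $PSL(2,K)$).

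This leaves the main part of Goldman's theorem: can two bundles with the same invariant be deformed to each other?

Call a bundle *split* if the monodromy of some non-separating simple loop has its eigenvalues in $K$. A twist class is *split* if it contains a split bundle.

**Theorem A** (Theorem 4.3)
*Let $g\ge3$. The Witt class is a bijection from the set of split twist classes onto the set of elements of $I^2(K)$ of norm $\le4g-4$.*

The theorem applies, for instance, to Fuchsian groups in $SL(2,\mathbf Q)$, with all twists rational. Every bundle splits over a quadratic extension. So, for $g\ge3$, any two bundles with the same Witt class are joined by twists over an extension of degree at most 4.

In genus 2 there is exactly one more invariant. On every twist class except that of the trivial bundle, the number $2-\operatorname{tr}C$, where $C$ is the monodromy of an essential separating simple loop, has a constant square class $\delta$.

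**Theorem B** (Theorem 5.2)
*Let $g=2$. The pair $(w,\delta)$ gives a bijection from the set of non-trivial split twist classes onto the set of pairs with $w\ne0$ and $w=\langle\alpha,\beta\rangle\otimes\langle1,\delta\rangle$ for some $\alpha,\beta\in K^*$.*

For many fields these two theorems classify all bundles. Recall that $K$ is Pythagorean if every sum of squares in $K$ is a square. Examples are the real closed fields and the field of all totally real algebraic numbers.

**Theorem C** (Theorem 6.2)
*Let $K$ be Pythagorean, or a non-archimedean local field of odd residue characteristic. Then every twist class is split. In the local case there are exactly two twist classes for $g\ge3$, and exactly four for $g=2$.*

For general fields the splitting hypothesis cannot be removed, in any genus.

**Theorem D** (Theorem 7.3)
*For every $g\ge2$ there is a field $K$ with $I^2(K)=0$ over which there are infinitely many twist classes.*

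We do not know whether every twist class is split over number fields, or over dyadic local fields. For these fields we classify only the split classes.

A split bundle can be described by the shear coordinates of Thurston and Fock–Goncharov ([FG]), together with a square class attached to each triangle. Over $\mathbf R$ these square classes are signs, used by Kashaev to compute the Euler class ([Ka]). The key new fact is that certain shears along arcs are products of five twists defined over $K$. It reduces Theorem A to Witt's chain equivalence theorem.

For $K=\mathbf R$ the invariant $\delta$ is the sign discovered by Marché and Wolff ([MW]), and we follow them in using the hyperelliptic involution. The proof of Theorem D adapts the idea of Rost's degree formula, in its Euler characteristic form (cf. [Za], [Hau]).

The paper has three parts: shears, the classification of split classes, and the question of splitting.

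## I. Twists and shears.

We regard a bundle as a local system of planes with an area form $|\cdot,\cdot|$. The sign $\equiv$ denotes equality in $K^*/K^{*2}$. For facts about mapping class groups we refer to [FM], and for quadratic forms to [Lam]. We put
$$u_+(q)=\begin{pmatrix}1&q\\0&1\end{pmatrix},\qquad u_-(p)=\begin{pmatrix}1&0\\p&1\end{pmatrix},\qquad h(\lambda)=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.$$

### 1. Twists in a handle.

A *handle* is a pair of simple loops $a,b$ that cross once. We use the same word for their monodromies $(A,B)$. A twist along $a$ replaces $B$ by $BV$, where $V$ commutes with $A$. A twist along $b$ replaces $A$ by $AV$, where $V$ commutes with $B$. Neither changes $[A,B]=ABA^{-1}B^{-1}$, or the bundle outside a neighbourhood of $a\cup b$.

Conversely, two pairs with the same commutator and a common first (or second) entry differ by a twist. In particular, a commuting pair can be twisted to $(I,I)$.

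Dehn twists are twists, so each twist class is invariant under the mapping class group. The class of the trivial bundle will be called *trivial*.

**Lemma 1.1.**
*A bundle with a flat line subbundle lies in the trivial class.*

Proof. The monodromy is upper triangular; let $\eta$ be its first diagonal entry. Fix standard generators $a_i,b_i$ and $t\in K^*\setminus\{\pm1\}$. Twist each commuting pair $(A_i,B_i)$ to $(I,I)$.

In a non-commuting pair one matrix, say $A_i$, has distinct eigenvalues. Its centralizer is upper triangular, with arbitrary first diagonal entry. So we can twist to get $\eta(b_i)=t$, and then $\eta(a_i)=t$.

Now $\eta=t^\varphi$ for some $\varphi\in H^1(\Sigma,\mathbf Z)$. After applying a mapping class, $\varphi$ vanishes on all generators except $a_1$. The pairs with $i\ge2$ are then unipotent and upper triangular, so they commute. By the surface relation the first pair commutes too. ◇

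The next lemma is the basis of the paper.

**Lemma 1.2.**
*Let $p,q\in K$, $C=u_-(p)u_+(-q)$ and $\lambda_1,\lambda_2\in K^*\setminus\{\pm1\}$. Let $A_i=u_-(p)h(\lambda_i)$, and suppose that $B_i\in SL(2,K)$ satisfy $[A_i,B_i]=C$. Then $(A_1,B_1)$ is joined to $(A_2,B_2)$ by five twists.*

Proof. Put $n=pq$ and
$$M(x,y,z)=\begin{pmatrix}x&qy\\py&z\end{pmatrix},\qquad\det M(x,y,z)=xz-ny^2 .$$
For $G=M(x,y,z)$ and $H=M(x',y',z')$, multiplying out gives
$$Gu_+(q)H-Hu_-(p)G=\Phi(G,H)\begin{pmatrix}0&q\\-p&0\end{pmatrix},$$
$$\Phi(G,H)=x(y'+z')+y(z'-x'-ny')-zy'.\tag{1.1}$$
So if $G,H$ have determinant 1 and $\Phi(G,H)=0$, then $[u_-(p)G,u_+(q)H]=C$.

Let $\mu_i=\lambda_i^{-1}$ and $k_i=\mu_i^2-1\ne0$. For parameters $t_1,t_2\in K^*$ put
$$H_i=t_i^{-1}M\Big(\frac{t_i^2+n}{k_i},\,1,\,k_i\Big),\qquad m_i=\frac{t_i^2+n\mu_i^2}{k_i}-k_i .$$
Then $\det H_i=1$ and $t_i\Phi(G,H_i)=\mu_i^2x-m_iy-z$. This vanishes for $G=h(\lambda_i)$. It also vanishes, for both values of $i$, when $G$ is a multiple of
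$$G_0=M(m_1-m_2,\ \mu_1^2-\mu_2^2,\ \mu_2^2m_1-\mu_1^2m_2).$$

We claim that $t_1,t_2$ can be chosen so that $\det G_0$ is a non-zero square. With $\sigma=\mu_1^2+\mu_2^2$ and $\theta=\mu_1\mu_2$ we have
$$\det G_0=\mu_2^2m_1^2-\sigma m_1m_2+\mu_1^2m_2^2-n(\sigma^2-4\theta^2).$$
Write $k=k_1$. Given $t_2$, define $t=t_1$ by the linear equation
$$\mu_1^2m_2=-(\sigma k+2\theta t).\tag{1.2}$$
Let $\xi=m_1+k$, so that $\mu_1^2n=k\xi-t^2$. Then
$$\begin{aligned}\mu_1^2\det G_0&=\theta^2(\xi-k)^2+\sigma(\xi-k)(\sigma k+2\theta t)+(\sigma k+2\theta t)^2-(k\xi-t^2)(\sigma^2-4\theta^2)\\&=\big(\theta(\xi+k)+\sigma t\big)^2 .\end{aligned}\tag{1.3}$$
The expression in the last bracket is a polynomial of degree 2 in $t$. As $t_2$ runs through $K^*$, the number $t$ takes infinitely many values. We choose $t_2$ so that neither $t$ nor this polynomial vanishes. This proves the claim.

Rescale $G_0$ to a matrix $G$ of determinant 1. Put $A=u_-(p)G$ and $B_i'=u_+(q)H_i$. All pairs in the sequence
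$$(A_1,B_1),\ (A_1,B_1'),\ (A,B_1'),\ (A,B_2'),\ (A_2,B_2'),\ (A_2,B_2)$$
have commutator $C$, and consecutive pairs share an entry. ◇

### 2. Framed bundles.

Fix a non-separating simple loop $a$, and let $S$ be the complement of an open annulus around $a$. It has genus $g-1$ and two boundary circles $\partial_+,\partial_-$, which we orient as the boundary of $S$.

A *framed bundle* is a bundle over $S$ with flat line subbundles $\ell_\pm$ over $\partial_\pm$. Let $\lambda_\pm\in K^*$ be the monodromies of these lines. The framed bundle is *balanced* if $\lambda_+=\lambda_-$, and *regular* if moreover $\lambda_+\ne\pm1$.

A regular framed bundle extends over the annulus. The extension, which we call its *closure*, is unique up to a twist along $a$. The lines $\ell_+,\ell_-$ become the two different eigenlines of the monodromy of $a$. Conversely, a bundle over $\Sigma$ is a closure if this monodromy has two distinct eigenvalues in $K$.

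An *arc* is a simple arc in $S$ with ends on the boundary. It is *mixed* if it joins $\partial_+$ to $\partial_-$, and *pure* otherwise. It is *transverse* for a framed bundle if the lines at its two ends, compared by transport along the arc, are different.

To *shear* by $s\in K^*$ along a transverse arc, we cut along it and reglue as follows. The line coming from either end is multiplied by $s$ when it crosses the arc in the direction of the boundary orientation at that end. The two directions are opposite, so the regluing map has determinant 1.

Each end of the arc multiplies the corresponding $\lambda_\pm$ by $s$. In particular, shears along mixed arcs preserve balance. A shear preserves transversality of its own arc and of all arcs disjoint from it. Shears along disjoint arcs commute.

**Proposition 2.1.**
*If two regular framed bundles differ by a shear along a mixed arc $e$, then their closures lie in the same twist class.*

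Proof. Complete $e$ across the annulus to a loop $b$; then $a,b$ is a handle. Choose a base point beside $e$, and a unimodular basis whose vectors span $\ell_+$ and $\ell_-$, transported along $e$.

Consider the loop that first crosses $e$, then follows $e$ to $\partial_+$, goes round it, and returns along $e$. We put the base point on that side of $e$ for which this loop goes round $\partial_+$ positively. Let $A'$ be its monodromy. The analogous loop for $\partial_-$ goes round it negatively; let $A$ be its monodromy. With $\lambda=\lambda_\pm$ we have
$$A'=u_+(q)h(\lambda),\qquad A=u_-(p)h(\lambda)$$
for some $p,q$. In the closure $A'=BAB^{-1}$, where $B$ is the monodromy of $b$. Hence $[A,B]=AA'^{-1}=u_-(p)u_+(-q)$.

The shear multiplies $A$ and $A'$ on the right by $h(s)$. It changes neither $p,q$ nor the bundle outside the handle. So Lemma 1.2 applies. ◇

A *triangulation* $T$ of $S$ is a system of $6g-6$ disjoint arcs that cut $S$ into $4g-4$ hexagons. We view these as triangles whose vertices are segments of $\partial S$. Suppose that a framed bundle is transverse to $T$, that is, all edges are transverse. Over a triangle $\Delta$ we then have three distinct lines. Choose generators $v_1,v_2,v_3$ of them, in the positive cyclic order, and put
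$$d(\Delta)=|v_1,v_2|\,|v_2,v_3|\,|v_3,v_1|\in K^*/K^{*2}.\tag{2.1}$$

**Lemma 2.2.**
*(a) Two framed bundles transverse to $T$, with the same invariants $d(\Delta)$, differ by shears along the edges of $T$.*

*(b) $\lambda_+\lambda_-\equiv\prod_\Delta d(\Delta)$.*

*(c) The closure of a regular framed bundle transverse to $T$ has Witt class $\sum_\Delta\langle d(\Delta)\rangle$.*

Proof. (a) The group $PGL(2,K)$ acts simply transitively on triples of distinct lines, and a matrix multiplies (2.1) by its determinant. So (2.1) classifies triples up to $SL(2,K)$, and the two framed bundles are isomorphic over each triangle. Along an edge, the two isomorphisms differ by a matrix of determinant 1 that preserves both lines. This is a shear.

(b) Choose generators at all corners. Across an edge, the generators at its two ends differ by factors $c,c'$. The two determinants that this edge contributes to $\prod d(\Delta)$ have product $\equiv-cc'$. The product of the factors met along $\partial_\pm$ is $\equiv\lambda_\pm$, and the number of edges is even.

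(c) By the cocycle formula [DJ2, (1.2)], the Witt class is computed as follows. Triangulate $\Sigma$, choose a line at each vertex, and add the forms $\langle d(\Delta)\rangle$ over the triangles whose three lines are distinct.

We take the ends of the edges of $T$ as vertices, with the lines $\ell_\pm$. Cut three alternate corners off each hexagon. The corners contribute 0, and the middle triangle contributes $\langle d(\Delta)\rangle$. Triangulate the annulus without new vertices. It contributes 0, because only two flat lines occur in it. ◇

**Lemma 2.3.**
*Let $T$ be a triangulation whose pure edges do not separate $S$. Every split twist class contains the closure of a regular framed bundle transverse to $T$.*

Proof. Step 1. The class contains a closure with no flat line subbundle.

For the trivial class take $A_1=h(\lambda)$ with $\lambda\neq\pm1$, take $A_2$ with both off-diagonal entries non-zero, and send the other standard generators to $I$.

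In a non-trivial class no bundle has a flat line subbundle, by Lemma 1.1. Choose a bundle in the class and a handle $(A,B)$ with $A$ upper triangular. Suppose that $A=\pm u_+(r)$. There are three cases.

- If $A,B$ commute, twist them to $(h(\lambda),I)$.
- If they do not commute and $B_{21}=0$, then $B$ has distinct eigenvalues in $K$.
- If $B_{21}\ne0$, then $\operatorname{tr}(Bu_+(t))$ takes all values in $K$.

So in all cases we get a non-separating simple loop with distinct eigenvalues in $K$. A mapping class moves it to $a$.

Step 2. There are transverse arcs of each of three kinds: non-separating with both ends on $\partial_+$; the same for $\partial_-$; mixed.

The arcs of the first kind, together with $\partial_+$, generate $\pi_1S$. If none of them were transverse, $\ell_+$ would extend to a flat line subbundle over $S$. Its monodromy along $\partial_-$ would be $\lambda_+^{-1}$, so there it would agree with the continuation of $\ell_+$ across the annulus. This contradicts Step 1. The second kind is symmetric.

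Now join an interior point of a transverse arc of the first kind to $\partial_-$. The two halves of the arc give two mixed arcs, and at least one of them is transverse.

Step 3. Let $\mathcal E$ be a finite set of transverse arcs, and let $D$ be the Dehn twist along a loop $\gamma$ inside $S$. We claim that some twist along $\gamma$ makes all arcs of $\mathcal E\cup D\mathcal E\cup D^{-1}\mathcal E$ transverse.

Let $L$ be the monodromy of $\gamma$. If $L=\pm I$ there is nothing to do. Otherwise the identity component of the centralizer of $L$ is a one-dimensional torus or unipotent group. It is an irreducible curve with infinitely many $K$-points, and it contains $I,L,L^{-1}$ up to sign. For each of our arcs, transversality after the twist by $V$ is a Zariski open condition on $V$. It holds at one of these three points. The claim follows.

The mapping class group of $S$ is generated by Dehn twists, and it is transitive on the arcs of each of the three kinds. So finitely many applications of the claim make all edges of $T$ transverse. ◇

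### 3. Flips.

Consider a framed bundle transverse to $T$, and an edge $e$ between two distinct triangles. Number the vertices of the resulting quadrilateral $1,2,3,4$ in positive order, so that $e=13$. The other diagonal is $e'=24$. Replacing $e$ by $e'$ is called a *flip*.

Write $|ij|=|v_i,v_j|$. The cross-ratio $X=X_e$ is given by the first formula below; the second is the Plücker relation.
$$X=\frac{|12|\,|34|}{|23|\,|14|},\qquad1+X=\frac{|13|\,|24|}{|23|\,|14|}.\tag{3.1}$$
Thus $X\equiv d(123)d(134)$. The arc $e'$ is transverse if and only if $X\ne-1$, and then
$$d(124)\equiv(1+X)\,d(123),\qquad d(234)\equiv(1+X)\,d(134).\tag{3.2}$$

A shear by $s$ along $e$ multiplies $X$ by $s^{\pm2}$, with the same sign for all edges. It changes no other cross-ratio of $T$, and no invariant of a triangle of $T$. The same holds for $e'$ and the flipped triangulation, in which $X_{e'}=X^{-1}$.

**Lemma 3.1.**
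*(a) Suppose that $\langle d',d''\rangle\simeq\langle d(123),d(134)\rangle$. Then after a shear along $e$ the arc $e'$ is transverse, $d(124)\equiv d'$ and $d(234)\equiv d''$.*

*(b) Let $r\in K^*$. Some sequence of shears along $e$ and $e'$ leads to a framed bundle that is transverse to $T$ and has the same invariants $d(\Delta)$, with the following effect on cross-ratios. Those of edges occurring exactly once as a side of the quadrilateral are multiplied by $r^2$. Those of edges outside the quadrilateral are unchanged.*

Proof. (a) We have $d'\equiv c\,d(123)$ and $d''\equiv c\,d(134)$ for some $c=x^2+Xy^2\ne0$. A smooth conic with a $K$-point has infinitely many, so we may assume that $xy\ne0$. Shear to replace $X$ by $Xy^2/x^2$, and use (3.2).

(b) Let $f$ occur once as a side, and let $0$ be the opposite vertex of the outer triangle at $f$. If $f=12$, its cross-ratios before and after the flip are
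$$\frac{|10|\,|23|}{|02|\,|13|}\qquad\text{and}\qquad\frac{|10|\,|24|}{|02|\,|14|}.$$
So the flip multiplies $X_f$ by $1+X$. The same holds for $f=34$. For $f=23$ and $f=41$ the same computation gives the factor $X/(1+X)$.

Suppose that $X\ne-1$, and shear along $e'$ so that $X$ becomes $X^{-1}$. The cross-ratio of $f$ in the flipped triangulation does not change. Hence, in all four cases, $X_f$ is multiplied by $X$. By (3.2), so are $d(123)$ and $d(134)$.

Now shear along $e$ to make its cross-ratio $r^2/X$, and repeat the operation. The total factor is $r^2$. We need $X\ne-1,-r^2$, and this is arranged by a preliminary shear along $e$. ◇

## II. Classification of split classes.

By Lemma 2.2, a triangulation diagonalizes the Witt class. By Lemma 3.1, a flip changes two entries of the diagonalization in any possible way. However, Proposition 2.1 allows us to shear only along mixed arcs. We show that this restriction is harmless for $g\ge3$, and that for $g=2$ it leaves exactly the invariant $\delta$.

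### 4. Genus at least three.

Write $g-1=g_++g_-$ with $g_\pm\ge1$. A separating loop cuts $S$ into pieces of genus $g_\pm$ containing $\partial_\pm$. In each piece choose $2g_\pm$ disjoint non-separating arcs, with ends on $\partial_\pm$, that cut it into an annulus. Call these arcs *upper* for $\partial_+$, and *lower* for $\partial_-$. Add a mixed arc $e_0$ disjoint from them.

Together these arcs cut $S$ into a polygon $\Pi$. Its sides are, in cyclic order: $4g_+$ upper sides, $e_0$, $4g_-$ lower sides, $e_0$.

A *ladder* is a triangulation obtained by adding mixed diagonals of $\Pi$. Its triangles form a row $\Delta_1,\dots,\Delta_{4g-4}$, and each has exactly one pure side. Recording whether this side is upper or lower, we identify ladders with words having $4g_+$ letters $U$ and $4g_-$ letters $L$. Exchanging two adjacent different letters is a flip, and both diagonals involved in it are mixed.

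A framed bundle has *type* $(T,d)$ if it is balanced, transverse to the ladder $T$, and $d=(d(\Delta_i))_i$. We write $\langle d\rangle$ for the corresponding diagonal form.

Let $F$ be a balanced framed bundle for which $e_0$ is transverse. Shear it along $e_0$ to make it regular, and let $\tau(F)$ be the twist class of the closure. By Proposition 2.1 this class is well defined.

Moreover, $\tau(F)$ does not change under a shear along a mixed arc disjoint from $e_0$. Indeed, a single shear along $e_0$ makes both framed bundles regular, and then Proposition 2.1 applies.

**Lemma 4.1.**
*Let $F$ have type $(T,d)$. Let $T'$ be a ladder, and let $\langle d'\rangle\simeq\langle d\rangle$. Then shears along mixed diagonals of $\Pi$ bring $F$ to type $(T',d')$.*

Proof. By Lemma 3.1(a), we can exchange two different letters in positions $i,i+1$ while replacing $(d_i,d_{i+1})$ by any isometric pair. In particular we can pass to any ladder without changing $d$.

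For every $i$, some ladder has different letters in positions $i,i+1$. So any two adjacent entries of $d$ can be replaced by an isometric pair. This includes transposing them, hence the same is true for any two entries. Witt's chain equivalence theorem ([Lam, I.5.2]) says that such replacements connect any two isometric diagonal forms. ◇

**Lemma 4.2.**
*If $F$ and $F'$ have the same type, then $\tau(F)=\tau(F')$.*

Proof. By Lemma 2.2(a), they differ by shears $s_e$ along the edges. Both are balanced, so the products of $s_e^2$ over the upper and over the lower edges are equal. The group of such families $(s_e)$ is generated by:

1. shears along mixed edges;
2. shears by $-1$ along pure edges;
3. simultaneous shears, by the same $r$, along an upper edge $f$ and a lower edge $f'$.

Shears of the first kind preserve $\tau$. A shear of the second kind has the same effect as the twist by $-I$ along a simple loop. This loop is obtained by closing the edge along the boundary and pushing it inside $S$. So these shears preserve $\tau$ too.

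Let $\gamma$ be a shear of the third kind. It commutes with shears along diagonals of $\Pi$. So, by Lemma 4.1, in proving $\tau(\gamma F)=\tau(F)$ we may change the ladder. Choose one in which $f$ and $f'$ are sides of consecutive triangles.

These two triangles form a quadrilateral with mixed diagonals. Its only pure sides are $f$ and $f'$, each occurring once. Lemma 3.1(b), applied with $r^{\pm1}$, gives a framed bundle $F''$ with $\tau(F'')=\tau(F)$. It has the same type as $\gamma F$, and the same cross-ratios at all pure edges. So $F''$ and $\gamma F$ differ by shears of the first two kinds. ◇

**Theorem 4.3.** (Theorem A)
*Let $g\ge3$. The Witt class is a bijection from the set of split twist classes onto the set of elements of $I^2(K)$ of norm $\le4g-4$.*

Proof. The Witt class is constant on twist classes ([DJ2, Corollary 5.6]). The elements of $I^2(K)$ of norm $\le4g-4$ are exactly the classes of forms of dimension $4g-4$ and determinant 1.

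Fix a ladder $T$. By Lemma 2.3, each split class is $\tau(F)$ for some $F$ of type $(T,d)$. By Lemma 2.2, its Witt class is $\langle d\rangle$, and this form has determinant 1.

If two split classes have the same Witt class, their forms are isometric by Witt cancellation. The classes then coincide, by Lemmas 4.1 and 4.2.

Finally, let $d$ be given, with $\prod d_i\equiv1$. Over each triangle choose a triple of lines with invariant $d_i$. These can be glued along the edges, since $SL(2,K)$ is transitive on pairs of distinct lines. By Lemma 2.2(b), $\lambda_+/\lambda_-$ is a square. So a shear along a pure edge makes the framed bundle balanced, of type $(T,d)$. ◇

### 5. Genus two.

We recall some standard facts about $A,B\in SL(2,K)$. The matrix $J=AB-BA$ satisfies
$$\det J=2-\operatorname{tr}[A,B],\qquad JA=A^{-1}J,\qquad JB=B^{-1}J.\tag{5.1}$$
The pair $(A,B)$ is absolutely irreducible if and only if $\operatorname{tr}[A,B]\ne2$. In that case, every matrix conjugating $(A,B)$ to $(A^{-1},B^{-1})$ is a multiple of $J$, by Schur's lemma.

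**Lemma 5.1.**
*Let $\mathcal C$ be a non-trivial twist class in genus 2. For every handle of every bundle in $\mathcal C$ we have $2-\operatorname{tr}[A,B]\ne0$. The square class $\delta(\mathcal C)$ of this number depends only on $\mathcal C$.*

Proof. The complement of a handle is another handle. Suppose that $C=[A,B]$ has trace 2. If $C=I$, both handles commute and the class is trivial. Otherwise each handle has an invariant line over the algebraic closure, and this line must be $\ker(C-I)$. The class is then trivial by Lemma 1.1.

The hyperelliptic involution preserves the isotopy class of every unoriented simple loop. Traces of simple loops determine the character. So the involution takes the monodromy $\rho$, which is absolutely irreducible, to its conjugate by some $P\in GL(2,K)$. Automorphisms of $\pi_1\Sigma$ representing the involution differ by inner ones. Hence the square class of $\det P$ depends only on $\rho$.

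For any handle $a,b$, one of these automorphisms inverts both $a$ and $b$. By (5.1) we get $\det P\equiv2-\operatorname{tr}[A,B]$. So this square class does not depend on the handle.

Finally, every simple loop is disjoint from the boundary of a neighbourhood of some handle. A twist along the loop does not change the trace of this boundary. ◇

**Theorem 5.2.** (Theorem B)
*Let $g=2$. The pair $(w,\delta)$ gives a bijection from the set of non-trivial split twist classes onto the set of pairs with $w\ne0$ and $w=\langle\alpha,\beta\rangle\otimes\langle1,\delta\rangle$ for some $\alpha,\beta\in K^*$.*

Proof. Three mixed arcs cut $S$ into a hexagon with opposite sides identified. Number its vertices $1,\dots,6$, with the odd ones on $\partial_+$. Let $T$ be given by the diagonals $13,14,46$. Define $\tau$ as in Section 4, using the side $e_0=34$. By Lemma 2.3, every split class is $\tau(F)$ for a balanced $F$ transverse to $T$.

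Step 1: the invariants of $F$.

Trivialize a framed bundle with transverse sides over the hexagon, and let $\ell_i=Kv_i$ be the lines at the vertices. The gluing maps $G_i\in SL(2,K)$, $i=1,3,5$, satisfy
$$G_iv_i=c_iv_{i+4},\qquad G_iv_{i+1}=c_i'v_{i+3}.$$
Thus $|v_i,v_{i+1}|=-c_ic_i'|v_{i+3},v_{i+4}|$. Also $\prod c_i=\lambda_+^{\epsilon}$ and $\prod c_i'=\lambda_-^{-\epsilon}$ for a sign $\epsilon$. Applying (3.1) to the quadrilaterals $1234$ and $4561$, we get
$$\frac{X_{13}}{X_{46}}=-\frac{|12|\,|34|\,|56|}{|45|\,|61|\,|23|}=\Big(\frac{\lambda_+}{\lambda_-}\Big)^{\epsilon}.\tag{5.2}$$

So for balanced $F$ some $J\in GL(2,K)$ takes $(\ell_1,\ell_2,\ell_3,\ell_4)$ to $(\ell_4,\ell_5,\ell_6,\ell_1)$. With $\delta=\det J$, we have
$$\big(d(123),d(134),d(461),d(456)\big)=(\alpha,\beta,\delta\beta,\delta\alpha)\tag{5.3}$$
for some $\alpha,\beta$. Hence $w=\langle\alpha,\beta\rangle\otimes\langle1,\delta\rangle$. Every triple $(\alpha,\beta,\delta)$ occurs, by the construction at the end of the proof of Theorem 4.3.

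Each of the matrices $J,JG_1,JG_3$ exchanges two lines, so each has square $-\delta I$. It follows that $J$ conjugates $(G_1,G_3)$ to $(G_1^{-1},G_3^{-1})$. This pair is a handle. By (5.1), $\delta\equiv\delta(\tau(F))$ whenever $\tau(F)$ is non-trivial.

Step 2: two moves.

The quadrilateral $1346$ has mixed diagonals, and each of the two pure edges of $T$ occurs once as its side. So the proof of Lemma 4.2 applies, with no need to change the triangulation. It shows that $\tau(F)$ depends only on $(\alpha,\beta,\delta)$. Fix $\delta$, and denote this class by $\tau(\alpha,\beta)$.

Flipping $14$ and flipping back, Lemma 3.1(a) gives
$$\tau(\alpha,\beta)=\tau(\alpha,c\beta)\quad\text{if }\langle1,\delta\rangle\text{ represents }c\ne0.\tag{5.4}$$
We also have
$$\tau(\alpha,\beta)=\tau(\alpha',\beta')\quad\text{if }\langle\alpha,\beta\rangle\simeq\langle\alpha',\beta'\rangle.\tag{5.5}$$

To see this, apply Lemma 3.1(a) to the edge $13$, and shear along $46$ by the same amount. This preserves $\tau$. Since $X_{46}=X_{13}\ne-1$, the result is transverse to the triangulation with diagonals $24,14,51$. That triangulation is a mirror image of $T$, so simultaneous shears along $24$ and $51$ preserve $\tau$ as well. Use them to flip back, with $(d(123),d(134))=(\alpha',\beta')$. By (3.2) and (5.2), each double flip multiplies all four invariants by the same factor. So $\delta$ is unchanged.

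Step 3: $w$ and $\delta$ determine the class.

Suppose that $(\alpha,\beta)$ and $(\alpha',\beta')$ give the same $w$. Then $\alpha'=\alpha m+\beta m'$, where $m,m'$ are values of $\langle1,\delta\rangle$. By (5.4) and (5.5) we may replace $\alpha$ by $\alpha m$ if $m\ne0$, and $\beta$ by $\beta m'$ if $m'\ne0$.

Now $\langle\alpha,\beta\rangle$ represents $\alpha'$, so (5.5) reduces us to the case $\alpha=\alpha'$. Witt cancellation gives $\beta\langle1,\delta\rangle\simeq\beta'\langle1,\delta\rangle$, and (5.4) applies.

Step 4: if $w=0$, the class is trivial.

By Step 3 we may take $(\alpha,\beta)=(1,-1)$. A simultaneous shear then gives $X_{13}=X_{46}=-1$. This means that $\ell_4=\ell_2$ and $\ell_5=\ell_1$. So $G_1$ preserves $\ell_1$ and $\ell_2$, and a shear along the side $12$ makes $G_1=I$. Shears along $e_0$ do not affect $G_1$. The class is trivial by Lemma 5.1. ◇

**Example 5.3.**
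Let $K=\mathbf Q$. For each prime $p$ congruent to 1 modulo 4 we have $\langle1,1\rangle\otimes\langle1,p\rangle\simeq\langle1,1,1,1\rangle$. So in genus 2 infinitely many twist classes share this Witt class.

## III. Which classes are split?

Making a loop split by one twist amounts to finding a rational point on a curve of genus one. In Section 6 we find such points over Pythagorean and local fields. In Section 7 we exhibit an obstruction that survives any number of twists.

### 6. Pythagorean and local fields.

Let $(A,B)$ be a handle such that $Q=(\operatorname{tr}A)^2-4$ is not a square. Then $L=K[A]\simeq K(\sqrt Q)$ is a field, with norm $\mathrm N$ and trace $\mathrm{Tr}$. Identify $K^2$ with $L$ so that $A$ acts by multiplication. Then $Bx=\beta_0x+\beta\bar x$ for some $\beta_0,\beta\in L$. With $\nu=\mathrm N\beta$ we have
$$\operatorname{tr}B=\mathrm{Tr}\,\beta_0,\qquad\mathrm N\beta_0=1+\nu.\tag{6.1}$$

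**Lemma 6.1.**
*The twist class is split if the following system has a solution in $K$:*
$$z^2-Qr^2=4\nu,\qquad y^2=z^2+4.\tag{6.2}$$

Proof. The element $(y+r\sqrt Q)/2$ has norm $1+\nu$. So it equals $\beta_0V$ for some $V\in L$ of norm 1. The twist by $V$ gives $\operatorname{tr}(BV)=y$, and $y^2-4$ is a square. ◇

The first equation of (6.2) always has a solution, with $z=\mathrm{Tr}\,\beta$.

**Theorem 6.2.** (Theorem C)
*Let $K$ be Pythagorean, or a non-archimedean local field of odd residue characteristic. Then every twist class is split. In the local case there are exactly two twist classes for $g\ge3$, and exactly four for $g=2$.*

Proof. Over a Pythagorean field $z^2+4$ is always a square, so Lemma 6.1 applies.

Let $K$ be local, with maximal ideal $\mathfrak m$. Elements of $1+\mathfrak m$ are squares. Suppose that some class is not split, and take a bundle in it. All non-separating simple loops have integral traces, since $t^2-4$ is a square when $|t|>1$. We show that these traces lie in $\mathfrak m$.

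Take any handle, and write $2\beta_0=y_0+r_0\sqrt Q$. Then $y_0=\operatorname{tr}B$ and $y_0^2-4-Qr_0^2=4\nu$. The system (6.2) has no solutions. This excludes two cases.

- If $|\nu|<1$, there is a solution with $z=\mathrm{Tr}\,\beta\in\mathfrak m$.
- If $|\nu|>|y_0^2-4|$, then $-4\nu/Q$ is a square, and there is a solution with $z=0$.

Hence $1\le|\nu|\le|y_0^2-4|\le1$. So $\nu$ and $y_0^2-4$ are units. Exchanging the two loops, we see that $Q$ is a unit too.

Suppose that $1+\nu$ is also a unit. Then the projective curve
$$z^2-Qr^2=4\nu s^2,\qquad y^2=z^2+4s^2$$
reduces to a smooth curve of genus one. Such a curve over a finite field has a point, and the point lifts to $K$ by Hensel's lemma. The lift has $s\ne0$, because $Q$ is not a square. This solves (6.2), a contradiction. So $\mathrm N\beta_0\in\mathfrak m$, and $\operatorname{tr}B\in\mathfrak m$.

Now embed a two-holed torus in $\Sigma$ with connected complement. It contains three simple loops, pairwise crossing once, whose product is a boundary loop (in the hexagon of Section 5, they join opposite sides). Let $A,B,C$ be their monodromies. The three loops and their pairwise products are simple and non-separating, so their traces lie in $\mathfrak m$.

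Fricke's identity expresses $\operatorname{tr}(ABC)\operatorname{tr}(ACB)$ as a polynomial in these six traces, with integer coefficients and constant term $-4$. The sum $\operatorname{tr}(ABC)+\operatorname{tr}(ACB)$ is also an integer polynomial in them. Hence $\operatorname{tr}(ABC)$ is a unit. But the boundary loop is simple and non-separating, a contradiction.

It remains to count. The group $I^2(K)$ has order 2. Its generator is the unique anisotropic form of dimension 4, and it is divisible by the norm form of each of the three quadratic extensions of $K$ (cf. [Lam, VI.2]). Theorems 4.3 and 5.2 give $2$ and $1+3$ classes. ◇

### 7. A parity invariant.

In this section all fields have characteristic zero. For a finitely generated extension $L/E$, choose a smooth projective $E$-variety $Y$ with function field $L$, and put
$$\chi(L/E)=\sum_i(-1)^i\dim_EH^i(Y,\mathcal O_Y).$$
This number does not depend on $Y$. It is divisible by the degree of any finite extension of $E$ contained in $L$.

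Call $L'/L$ a *tower* if it is obtained in finitely many steps, each passing to the function field of a geometrically integral, geometrically unirational variety. We use a theorem of Kollár ([Ko, Theorem 7.1]): a surjective morphism $f$ of smooth projective varieties satisfies $Rf_*\mathcal O=\mathcal O$ if its geometric generic fibre is connected and has $H^i(\mathcal O)=0$ for $i>0$. It gives
$$\chi(L'/E)=\chi(L/E)\quad\text{for every tower }L'/L.\tag{7.1}$$

The variety $R=\mathrm{Hom}(\pi_1\Sigma,SL_2)$ is geometrically irreducible and unirational over $\mathbf Q$ ([RBC]). Fix a countable field $k\subset\mathbf R$. Let $\mathcal A\subset k[R]$ be the algebra generated by the traces of loops; it is the ring of conjugation invariants. Let $E$ be its field of fractions. The generic fibre of $R\to\operatorname{Spec}\mathcal A$ is geometrically a conjugacy class, so $k(R)/E$ is a tower.

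Let $\gamma$ be an essential simple loop. Let $\mathcal A_\gamma\subset\mathcal A$ be generated by the traces of loops in $\Sigma\setminus\gamma$, and let $E_\gamma$ be its field of fractions. Put
$$Z=\operatorname{Spec}(\mathcal A\otimes_{\mathcal A_\gamma}E_\gamma).$$
This is an integral $E_\gamma$-variety with function field $E$.

**Lemma 7.1.**
*$Z$ is a geometrically integral curve of geometric genus zero. All closed points of $Z$, and of its smooth projective model, have even degree.*

Proof. A point of $Z$ over an algebraic closure of $k(R)$ is a character that agrees on $\Sigma\setminus\gamma$ with the character of the tautological representation. That representation is irreducible on each component of $\Sigma\setminus\gamma$. So the points of $Z$ are the characters of its twists along $\gamma$. Thus $Z$ is geometrically an image of $\mathbf G_m$: a point, or a curve of genus zero.

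It now suffices to find an embedding $E_\gamma\to\mathbf R$ for which $Z(\mathbf R)$ is empty. Indeed, $Z$ is then not a point. Its smooth projective model has no real points either, since otherwise it would have infinitely many. A closed point of odd degree would give a real point.

Let $W$ be the variety of representations of the (free) fundamental groups of the components of $\Sigma\setminus\gamma$ whose two boundary traces are equal and different from $\pm2$. It is an open part of a hypersurface in a power of $SL_2$. Each geometric point of $W$ extends to $\Sigma$, after conjugating one component. So $W$ is geometrically irreducible, and $E_\gamma\subset k(W)$.

Every elliptic element of $SL(2,\mathbf R)$ is a commutator in that group, and likewise for $SU(2)$. Using this, we choose a point of $W$.

- If $\gamma$ separates, we map one component to $SL(2,\mathbf R)$ and the other to $SU(2)$, with boundary traces 0. On each side only one handle is non-trivial.
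- If $\gamma=a_1$, the boundary monodromies are $A_1$ and $A_1'=[A_2,B_2]\cdots[A_g,B_g]A_1$. We take real matrices, with $A_1$ a rotation by $\pi/4$, $[A_2,B_2]=A_1^{-2}$, and the other generators trivial. Then $A_1'=A_1^{-1}$ is not conjugate to $A_1$ in $SL(2,\mathbf R)$.

These representations are irreducible, and the commutator map is a submersion at an irreducible pair. So we have a smooth real point of a real form of $W$. Nearby real points are still irreducible. In the second case they still have $A_1,A_1'$ non-conjugate in $SL(2,\mathbf R)$. By Baire's theorem, one of them lies on no proper $k$-subvariety of $W$. It defines an embedding $k(W)\to\mathbf C$ that takes $E_\gamma$ into $\mathbf R$.

A real point of $Z$ would give a complex representation of $\pi_1\Sigma$ with real traces, whose restrictions are conjugate to the chosen ones. The real span of an irreducible subgroup of $SL(2,\mathbf C)$ with real traces is a quaternion algebra. Each of its irreducible subgroups has the same span. In the first case this algebra would be both split and non-split. In the second case the whole representation would be real, and $B_1$ would conjugate $A_1$ to $A_1'$ in $SL(2,\mathbf R)$. Both conclusions are false. ◇

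Let $L/k$ be finitely generated. Call a representation $\rho\colon\pi_1\Sigma\to SL(2,L)$ *odd* if its character $\mathcal A\to L$ is injective and $\chi(L/E)$ is odd for the resulting embedding $E\to L$.

**Proposition 7.2.**
*A twist of an odd representation is odd.*

Proof. Let $\gamma$ be the twisting loop; we may assume that it is essential. First we show that, for any $k$-embedding $E\to L$,
$$\chi(L/E)=\chi(L/E_\gamma)\pmod2.\tag{7.2}$$

Let $\bar Z$ be the smooth projective model of $Z$. Choose a smooth projective model $Y$ of $L/E_\gamma$ with a morphism $f\colon Y\to\bar Z$. By Lemma 7.1 and Riemann–Roch, every coherent sheaf on $\bar Z$ has Euler characteristic congruent to its rank modulo 2. So, modulo 2,
$$\chi(Y,\mathcal O_Y)=\sum_i(-1)^i\chi(\bar Z,R^if_*\mathcal O_Y)=\sum_i(-1)^i\operatorname{rk}R^if_*\mathcal O_Y=\chi(L/E).$$

Now let $\rho$ be odd, and let $\rho'$ be its twist. Their characters agree on $\mathcal A_\gamma$. They therefore define the same embedding $E_\gamma\to L$, and $\chi(L/E_\gamma)$ is odd by (7.2).

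The character of $\rho'$ is an $L$-point of $Z$. If its image were a closed point, $L$ would contain an extension of $E_\gamma$ of even degree. Then $\chi(L/E_\gamma)$ would be even. So the image is the generic point, and the character of $\rho'$ is injective. Applying (7.2) to the new embedding of $E$, we see that $\rho'$ is odd. ◇

**Theorem 7.3.** (Theorem D)
*For every $g\ge2$ there is a field $K$ with $I^2(K)=0$ over which there are infinitely many twist classes.*

Proof. We build fields $\mathbf Q=K_0\subset K_1\subset\cdots$, and let $K$ be their union. For even $n$ put $K_{n+1}=K_n(R)$, and let $\rho_n$ be the tautological representation over this field. For odd $n$ let $K_{n+1}$ be the function field of a smooth conic over $K_n$.

All these fields are countable. So we can arrange that every smooth conic over every $K_n$ is used at some stage. Then all quaternion algebras over $K$ split, and $I^2(K)=0$.

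Let $m<n$ be even. Let $k\simeq\mathbf Q(R)$ be the field generated by the entries of $\rho_m$. It embeds in $\mathbf R$, because $R$ is unirational over $\mathbf Q$.

The extension $K_{m+1}/k$ is a base change of the tower $K_m/\mathbf Q$. So $K_n/k$ is a tower. In the same way, for $l>n$, the field $K_l$ is a tower over the field $k(R)$ generated over $k$ by the entries of $\rho_n$. Hence it is a tower over $E$. By (7.1) we get $\chi(K_l/E)=1$, so $\rho_n$ is odd over $K_l$.

The traces of $\rho_m$ lie in $k$, so $\rho_m$ is not odd. A finite sequence of twists over $K$ is defined over some $K_l$. By Proposition 7.2, the representations $\rho_m$ and $\rho_n$ lie in different twist classes. ◇

Over this field the trivial class is the only split one, by Theorems A and B.
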